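\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[On band edges for divisible lattices]{On band edges of discrete periodic operators with divisible lattices of periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study Schr\"odinger operators on $\Z^d$, $d\ge3$, periodic with respect to an arbitrary lattice $\Gamma$ of full rank. Outside an explicit finite set of energies, the Fermi variety is irreducible and band edges are attained on sets of dimension at most $d-2$. The exceptional set is empty unless $\Gamma$ is even or lies in $\ell\Z^d$ for an odd prime $\ell$. We also construct a real $(3\Z)^3$-periodic potential with a band edge attained on a surface, which settles the smallest case left open by Filonov and Kachkovskiy. Examples of this kind with non-even lattices are given in every dimension $d\ge3$.
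\end{abstract}
\maketitle

\section{Definitions and results}

\subsection{Lattices and layers} Let $d\ge3$, and let $\Gamma\subset\Z^d$ be a lattice of finite index $N$. The object of this paper is the operator
$$
(H\psi)(n)=(\Delta\psi)(n)+V(n)\psi(n),\qquad (\Delta\psi)(n)=\sum_{|m-n|_1=1}\psi(m),
$$
on $\ell^2(\Z^d)$, where $V$ is $\Gamma$-periodic. Potentials are real unless stated otherwise. For a vector of signs $\ep\in\{-1,1\}^d$, put
$$
p_\ep=\gcd\{\langle\ep,a\rangle\colon a\in\Gamma\},\qquad p(\Gamma)=\gcd\{p_\ep\colon \ep\in\{-1,1\}^d\}.
$$
Two classes of lattices were introduced in \cite{FK}. A lattice is {\it even} if it is contained in the checkerboard lattice
$$
D=\{n\in\Z^d\colon n_1+\ldots+n_d\in2\Z\}.
$$
It is {\it divisible} unless $p_\ep=p_{\ep'}=1$ for some $\ep,\ep'$ that differ in exactly one position.

The number $p(\Gamma)$ is even exactly when $\Gamma$ is even. If $\ep,\ep'$ differ only in position $j$, then $\langle\ep-\ep',a\rangle=\pm2a_j$. Hence an odd prime $\ell$ divides $p(\Gamma)$ exactly when $\Gamma\subset\ell\Z^d$. Thus
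$$
p(\Gamma)=1\quad\Longleftrightarrow\quad\Gamma\text{ is not even, and }\Gamma\not\subset\ell\Z^d\text{ for all odd primes }\ell.
$$

Each $\ep$ splits $\Z^d$ into $p_\ep$ {\it layers}
$$
L_{\ep,m}=\{n\in\Z^d\colon\langle\ep,n\rangle\equiv m \bmod p_\ep\},\qquad 0\le m<p_\ep,
$$
which are invariant under $\Gamma$. Let $v_{\ep,m}$ be the mean value of $V$ on $L_{\ep,m}/\Gamma$. The set of {\it exceptional energies} is
$$
\E(V)=\varnothing\ \text{ if }p(\Gamma)=1,\qquad
\E(V)=\bigcap_{\ep}\{v_{\ep,m}\colon 0\le m<p_\ep\}\ \text{ if }p(\Gamma)>1.
$$

\subsection{Bloch waves and band edges} For $\theta\in\R^d$, let $\ell^2_\theta(\Z^d/\Gamma)$ be the $N$-dimensional space of functions with $\psi(n+a)=e^{2\pi i\langle\theta,a\rangle}\psi(n)$ for $a\in\Gamma$. The expression for $H$ defines a self-adjoint operator $h(\theta)=\Delta(\theta)+V$ on this space. Its eigenvalues $E_1(\theta)\le\ldots\le E_N(\theta)$ are the band functions. They are Lipschitz, and their ranges $[E_j^-,E_j^+]$ are the spectral bands of $H$; see \cite{FK,Ku}. We call a band edge $E_j^\pm$ {\it thin} if
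$$
\dim\{\theta\colon E_j(\theta)=E_j^\pm\}\le d-2.
$$
These level sets are semialgebraic in the variables $\cos2\pi\theta_k$, $\sin2\pi\theta_k$, so their dimension is unambiguous.

Write $z_k=e^{2\pi i\theta_k}$, $z^n=z_1^{n_1}\cdots z_d^{n_d}$ and $\C^*=\C\setminus\{0\}$. Let
$$
G=\{g\in(\C^*)^d\colon g^a=1\text{ for all }a\in\Gamma\}.
$$
This is a group of order $N$ under coordinatewise multiplication. In the basis of functions $n\mapsto(gz)^n$, $g\in G$, the operator $h(\theta)$ has the matrix
\begin{equation}\label{eq_matrix}
F(gz)\delta_{gg'}+\hat V(g/g'),\qquad F(z)=\sum_{k=1}^d(z_k+z_k^{-1}),\quad \hat V(g)=\frac1N\sum_{n\in\Z^d/\Gamma}V(n)g^{-n}.
\end{equation}
The Laurent polynomial $P(z,E)=P_V(z,E)=\det(h(\theta)-E)$ is $G$-invariant in $z$. It therefore belongs to the ring $\C[\Gamma]$ spanned by $z^a$, $a\in\Gamma$. This ring has unique factorization, and its units are the monomials $cz^a$, $c\ne0$. The zero set of $P(\cdot,E)$ in $(\C^*)^d/G$ is the {\it Fermi variety}.

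\subsection{Main results} We address two questions.
\begin{enumerate}
\item For which $\Gamma$ and $V$ are all band edges thin?
\item Can a band edge fail to be thin when $\Gamma$ is not even?
\end{enumerate}
If $\Gamma=D$ and $V$ takes the values $v_0,v_1$ on the two cosets, the band functions are
\begin{equation}\label{eq_checker}
\tfrac12(v_0+v_1)\pm\sqrt{\tfrac14(v_0-v_1)^2+F(z)^2},
\end{equation}
and the inner edges are not thin; see \cite{FKacta,FK}. Filonov and Kachkovskiy \cite{FK} proved that all edges are thin if $\Gamma$ is not divisible. In dimension two this is sharp, by an example of Parnovski and Shterenberg \cite{PS}. For $d\ge3$, the divisible non-even lattices were left open in \cite{FK}, where $(3\Z)^3$ is singled out as the first case to decide. That case is still listed as unknown in \cite{CFK}.

For rectangular lattices $q_1\Z\oplus\ldots\oplus q_d\Z$ with $\gcd(q_1,\ldots,q_d)=1$, Liu \cite{Liu} proved that $P(\cdot,E)$ is irreducible for all $E$, and deduced that the edges are thin. Earlier results in dimensions two and three are in \cite{GKT,Battig}, and extensions to other graphs are in \cite{FLM,FLG}. For generic potentials in the continuum, see the recent preprint \cite{TY}.

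Our first two theorems concern Question (1).

\begin{theorem}\label{th_main}
Let $d\ge3$, let $\Gamma\subset\Z^d$ be any lattice of full rank, and let $E\notin\E(V)$.
\begin{enumerate}
\item The polynomial $P(\cdot,E)$ is irreducible in $\C[\Gamma]$. Here $V$ and $E$ may be complex.
\item The set of $\theta$ at which some band function has a local extremum with value $E$ has dimension at most $d-2$.
\end{enumerate}
In particular, if $\Gamma$ is not even and is not contained in $\ell\Z^d$ for any odd prime $\ell$, then all band edges are thin for every $\Gamma$-periodic potential.
\end{theorem}

\begin{theorem}\label{th_generic}
Let $d\ge3$.
\begin{enumerate}
\item If $\Gamma\ne D$, then all band edges are thin for every $V$ outside a proper algebraic subset of the space $\R^N$ of $\Gamma$-periodic potentials.
\item If $\Gamma$ is not even, then there is $\delta(\Gamma)>0$ such that all band edges are thin whenever $\|V\|_\infty<\delta(\Gamma)$.
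\end{enumerate}
\end{theorem}

By \eqref{eq_checker}, the assumptions on $\Gamma$ in both parts of Theorem \ref{th_generic} are necessary. The next two theorems answer Question (2) in the affirmative. They show that exceptional energies cannot be omitted from Theorem \ref{th_main}, even for non-even lattices.

\begin{theorem}\label{th_cube}
Let $d=3$ and $\Gamma=(3\Z)^3$. Let $\chi$ be the indicator function of $3\Z$, and let $v$ be the $3$-periodic function with $v(0)=-13/2$, $v(\pm1)=1\pm\sqrt3$. For the potential
$$
V(n)=v(n_1)+v(n_2)+v(n_3)+\frac{27}{2}\sum_{1\le k<l\le3}\chi(n_k)\chi(n_l),
$$
one of the band edges is equal to $0$ and is attained on a set of dimension two.
\end{theorem}

\begin{theorem}\label{th_alld}
For every $d\ge3$, the non-even lattice
$$
\Gamma=(6\Z\oplus12\Z\oplus\ldots\oplus12\Z)+\Z\,(3,6,\ldots,6)
$$
admits a real periodic potential with a band edge attained on a set of dimension $d-1$.
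\end{theorem}

A non-divisible lattice has $p(\Gamma)=1$, so Theorem \ref{th_main} contains the band edge theorem of \cite{FK} for $d\ge3$. The condition $p(\Gamma)=1$ is strictly weaker. For instance, consider the lattice of all $n\in\Z^3$ with
$$
3\mid n_1+n_2+n_3,\quad 5\mid n_1+n_2-n_3,\quad 7\mid n_1-n_2+n_3,\quad 11\mid -n_1+n_2+n_3.
$$
It has $p_\ep\ge3$ for all $\ep$, but $p(\Gamma)=1$, because its index is odd and square-free. For a rectangular lattice, every $p_\ep$ equals $q=\gcd(q_1,\ldots,q_d)$. We recover the theorem of \cite{Liu} for $d\ge3$ when $q=1$, and obtain irreducibility with at most $q$ exceptional energies for arbitrary periods.

The proof of Theorem \ref{th_main} starts from the terms of extreme degree in $P$, as do the proofs in \cite{Liu,FLM}. Lemma \ref{lemma_factors} adapts the method of homothetic decompositions of Newton polytopes, which was applied to periodic operators by Faust and Lopez Garcia \cite{FLG}. When $p(\Gamma)>1$, all the extreme terms are perfect $p(\Gamma)$th powers and do not exclude a factorization. We then compute one more term, which is where the layer means enter, and argue in the manner of Eisenstein's criterion.

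\section{The complex Fermi surface and the proofs of Theorems \ref{th_main} and \ref{th_generic}}

For a non-zero Laurent polynomial $Q=\sum c_az^a$ and $\xi\in\Z^d$, let $\deg_\xi Q=\max\{\langle\xi,a\rangle\colon c_a\ne0\}$. Let $Q_\xi$ be the sum of the terms on which the maximum is attained. Degrees add under multiplication, and $(QR)_\xi=Q_\xi R_\xi$. By \eqref{eq_matrix},
$$
\deg_\ep P=N,\qquad P_\ep=\prod_{g\in G}A_\ep(gz),\qquad\text{where }A_\ep(z)=z_1^{\ep_1}+\ldots+z_d^{\ep_d}.
$$
A linear form in $z_1^{\ep_1},\ldots,z_d^{\ep_d}$ with at least two non-zero coefficients is prime in $\C[\Z^d]$. The primes $A_\ep(gz)$ and $A_\ep(z)$ differ by a unit exactly when $g$ belongs to the subgroup
$$
G_\ep=\{\zeta^\ep=(\zeta^{\ep_1},\ldots,\zeta^{\ep_d})\colon\zeta^{p_\ep}=1\}\subset G.
$$
Let $\Phi_\ep$ be the product of $A_\ep(gz)$ over a set of representatives of $G/G_\ep$. It has $N/p_\ep$ distinct prime factors, and $P_\ep$ is a constant multiple of $\Phi_\ep^{p_\ep}$.

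\begin{lemma}\label{lemma_factors}
Let $Q\in\C[\Gamma]$ be a divisor of $P(\cdot,E)$ which is not a monomial. There is an integer $k(Q)\ge1$ such that, for every $\ep$, the polynomial $Q_\ep$ is a monomial times $\Phi_\ep^{k(Q)p_\ep/p(\Gamma)}$. Consequently, $P(\cdot,E)$ has at most $p(\Gamma)$ irreducible factors in $\C[\Gamma]$, counted with multiplicity.
\end{lemma}
\begin{proof}
Write $P=QR$. The polynomial $Q_\ep$ is $G$-invariant and divides $P_\ep$, and $G$ permutes the prime factors of $\Phi_\ep$ transitively. Hence $Q_\ep$ is a monomial times $\Phi_\ep^{k_\ep}$ for some integer $k_\ep\ge0$.

Let $\ep,\ep'$ differ only in position $j$. The inequality $\deg_{\ep+\ep'}\le\deg_\ep+\deg_{\ep'}$ holds for $Q$ and for $R$. For their product it is an equality, since $P$ contains the monomials $z_l^{N\ep_l}$, $l\ne j$. So it is an equality for $Q$, which gives
\begin{equation}\label{eq_ridge}
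(Q_\ep)_{\ep'}=Q_{\ep+\ep'}=(Q_{\ep'})_\ep.
\end{equation}
The $\ep'$-leading part of $A_\ep(gz)$ is $\sum_{l\ne j}(g_lz_l)^{\ep_l}$, and this is prime because $d\ge3$. Counting prime factors on the two sides of \eqref{eq_ridge}, we get $Nk_\ep/p_\ep=Nk_{\ep'}/p_{\ep'}$. Thus $\alpha=k_\ep/p_\ep$ does not depend on $\ep$. Since all $\alpha p_\ep$ are integers, so is $k(Q):=\alpha p(\Gamma)$.

Suppose that $\alpha=0$. Then all $Q_\ep$ are monomials, and by \eqref{eq_ridge} they are the same monomial $cz^a$. Any exponent $a'$ of $Q$ satisfies $\langle\ep,a'-a\rangle\le0$ for all $\ep$, so $a'=a$, contrary to the assumption. Finally, the numbers $k(Q)$ of the irreducible factors of $P$ add up to $p(\Gamma)$.
\end{proof}

\begin{lemma}\label{lemma_next}
Fix $\ep$. Let $w\in(\C^*)^d$ satisfy $A_\ep(w)=0$ and $A_\ep(gw)\ne0$ for all $g\in G\setminus G_\ep$. Put $z(t)=(t^{\ep_1}w_1,\ldots,t^{\ep_d}w_d)$. Then
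$$
\lim_{t\to+\infty}t^{-(N-p_\ep)}P(z(t),E)=\prod_{g\in G\setminus G_\ep}A_\ep(gw)\prod_{m=0}^{p_\ep-1}(v_{\ep,m}-E).
$$
\end{lemma}
\begin{proof}
We have $F(gz(t))=tA_\ep(gw)+O(t^{-1})$, and $A_\ep(gw)=0$ for $g\in G_\ep$. Subtract $E$ from the matrix \eqref{eq_matrix} and divide the rows with $g\notin G_\ep$ by $t$. The result converges to a block triangular matrix. One of its diagonal blocks is diagonal, with entries $A_\ep(gw)$, $g\notin G_\ep$. The other is $C-E$, where $C=(\hat V(g/g'))_{g,g'\in G_\ep}$ is a circulant. The eigenvalues of $C$ are
$$
\sum_{\zeta^{p_\ep}=1}\hat V(\zeta^\ep)\zeta^m=\frac1N\sum_{n\in\Z^d/\Gamma}V(n)\sum_{\zeta^{p_\ep}=1}\zeta^{m-\langle\ep,n\rangle}=v_{\ep,m},\qquad 0\le m<p_\ep,
$$
which proves the formula.
\end{proof}

We call $P(\cdot,E)$ {\it square-free} if it has no repeated prime factor. This property is the same in $\C[\Gamma]$ and in $\C[\Z^d]$. Indeed, $\theta$ is a local coordinate on both $(\C^*)^d/G$ and $(\C^*)^d$, so in either ring the property means that the set
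\begin{equation}\label{eq_sing}
\{\theta\in\C^d\colon P=0,\ \nabla_\theta P=0\}
\end{equation}
has complex dimension at most $d-2$. The following argument is due to Liu \cite{Liu}; a version in one variable is used in \cite{FKacta,FK}.

\begin{lemma}\label{lemma_thin}
If $V$ is real and $P(\cdot,E)$ is square-free, then the conclusion of Theorem $\ref{th_main}(2)$ holds.
\end{lemma}
\begin{proof}
Let $E_j$ have a local extremum at $\theta_0$ with value $E$, and recall that $P=\prod_k(E_k(\theta)-E)$. If $E$ is a simple eigenvalue of $h(\theta_0)$, then $E_j$ is analytic near $\theta_0$ and $\nabla E_j(\theta_0)=0$. Otherwise, at least two of the Lipschitz factors vanish at $\theta_0$. In both cases $P=O(|\theta-\theta_0|^2)$, so $\theta_0$ lies in \eqref{eq_sing}. The real points of a complex analytic set of dimension at most $d-2$ form a set of real dimension at most $d-2$.
\end{proof}

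\subsection{Proof of Theorem \ref{th_main}} By Lemma \ref{lemma_thin}, only the first claim needs a proof. Suppose that $P(\cdot,E)=QR$, where neither of $Q,R\in\C[\Gamma]$ is a monomial. Then $p(\Gamma)>1$ by Lemma \ref{lemma_factors}.

Fix $\ep$ and choose $w$ as in Lemma \ref{lemma_next}. This is possible because the prime $A_\ep(z)$ divides none of $A_\ep(gz)$, $g\notin G_\ep$. Lemma \ref{lemma_factors} gives $Q_\ep(w)=R_\ep(w)=0$. The $\ep$-degree of every monomial in $\C[\Gamma]$ is a multiple of $p_\ep$. Therefore
$$
Q(z(t))=O(t^{\deg_\ep Q-p_\ep}),\qquad R(z(t))=O(t^{\deg_\ep R-p_\ep}),
$$
and $P(z(t),E)=O(t^{N-2p_\ep})$. By Lemma \ref{lemma_next}, $E=v_{\ep,m}$ for some $m$. As $\ep$ was arbitrary, $E\in\E(V)$.\qed

\subsection{Proof of Theorem \ref{th_generic}} Let $\mathcal W\subset\C^N$ be the set of complex potentials $V$ for which $P_V(\cdot,0)$ is not square-free. This set is algebraic. Indeed, $z_1^NP_V(z,0)$ is a polynomial in $z_1$ whose highest and lowest coefficients are non-zero constants. So $V\in\mathcal W$ if and only if its discriminant vanishes identically in $z_2,\ldots,z_d$, which is a system of polynomial equations for $V$. By Theorem \ref{th_main} and Lemma \ref{lemma_thin}, an edge $E$ which is not thin satisfies
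\begin{equation}\label{eq_necessary}
E\in\E(V)\quad\text{and}\quad V-E\in\mathcal W.
\end{equation}
Theorem \ref{th_main} for the lattice $\Z^d$ shows that $F$ is prime in $\C[\Z^d]$. The polynomials $F(gz)$ and $F(z)$ differ by a unit only for $g=\pm\one$, where $\one=(1,\ldots,1)$. Also, $-\one\in G$ if and only if $\Gamma$ is even.

We begin with the second claim. If $\Gamma$ is not even, then $P_0(z,0)=\prod_gF(gz)$ is square-free. Hence the closed set $\mathcal W$ does not contain $0$. Since $|E|\le\|V\|_\infty$ for $E\in\E(V)$, condition \eqref{eq_necessary} fails for all small $V$.

In the first claim we may assume that $p(\Gamma)>1$. Suppose that some $p_\ep\ge3$, and let $\ep'$ differ from $\ep$ only in the first position. Then $L_{\ep,m}\ne L_{\ep',m'}$ for all $m,m'$. Indeed, equality would give $p_{\ep'}=p_\ep$ by comparison of densities, while invariance under the shift by $(\ep_1,-\ep_2,0,\ldots,0)$ would give $p_{\ep'}\mid2$. So the linear forms $v_{\ep,m}-v_{\ep',m'}$ in $V$ are non-zero, and $\E(V)=\varnothing$ outside finitely many hyperplanes.

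It remains to treat the case where all $p_\ep=2$ and $N\ge4$. Now $\E(V)$ consists of the means $v_0$, $v_1$ of $V$ over the even and the odd sites. By \eqref{eq_necessary} and symmetry, it suffices to show that the algebraic set $\{V\colon V-v_0\in\mathcal W\}$ is proper. If $V\in\mathcal W$, then $P_V(\cdot,0)$ is a monomial times a square, by Lemma \ref{lemma_factors}. For real $V$, such a function cannot change sign along a line in $\R^d$. So it is enough to find a real $V$ with $v_0=0$ for which $\det h(\theta)$ takes both signs.

Let $V=1$ on the odd sites and $V=\eta W$ on the even sites, where $W\not\equiv0$ is real with zero mean and $\eta>0$ is small. Then $\det h(\theta)=\pm\det(S(\theta)-\eta W)$, where $S(\theta)$ is the restriction of $\Delta(\theta)^2$ to functions supported on the even sites. The eigenvalues of $S(\theta)$ are $F(gz)^2$, $g\in G/\{\pm\one\}$. Choose $\theta'$ at which none of them vanishes, and $\theta''$ at which only $F(z)^2$ vanishes. The latter point exists, since the real zero set of $F(z)$ has dimension $d-1$, and $F(z)$ is coprime to $F(gz)$ for $g\ne\pm\one$.

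For small $\eta$, the operator $S(\theta')-\eta W$ is positive definite, and $S(\theta'')-\eta W$ has at most one non-positive eigenvalue. The kernel of $S(\theta'')$ is spanned by a function $\psi$ with $|\psi|=1$ on the even sites. The quadratic form of $S(\theta'')-\eta W$ vanishes on $\psi$, although $(S(\theta'')-\eta W)\psi\ne0$. Hence this operator has a negative eigenvalue, and the determinants at $\theta'$ and $\theta''$ have opposite signs.\qed

\section{The lattice $(3\Z)^3$ and the proof of Theorem \ref{th_cube}}

For $\tau\in\R$, let $J(\tau)=2(\Delta+v)$ and $\Pi=\chi$ act on the three-dimensional space $\ell^2_\tau(\Z/3\Z)$. Then
$$
2h(\theta)=\sum_kJ(\theta_k)^{(k)}+27\sum_{k<l}\Pi^{(k)}\Pi^{(l)},
$$
where the superscript indicates the factor of the tensor product on which an operator acts. Put
$$
K(Y)=\begin{pmatrix}6&0&Y\\1&-2&8\\0&1&-13\end{pmatrix},\qquad
\Pi_0=\begin{pmatrix}0&0&0\\0&0&0\\0&0&1\end{pmatrix},
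$$
with rows and columns numbered $0,1,2$.

\begin{lemma}\label{lemma_model}
In a suitable basis, $J(\tau)$ and $\Pi$ have the matrices $K(32+16\cos6\pi\tau)$ and $\Pi_0$. For $0<Y<64$, the matrix $K(Y)$ is conjugate to a real symmetric one by a matrix which is analytic in $Y$ and commutes with $\Pi_0$.
\end{lemma}
\begin{proof}
With $Y=32+16\cos6\pi\tau$, expansion of the $3\times3$ determinant gives
\begin{equation}\label{eq_charJ}
\det(\lambda-J)=(\lambda+13)(\lambda+2)(\lambda-6)-8(\lambda-6)-Y.
\end{equation}
The compression of $J$ to $\ker\Pi$ has diagonal entries $2\pm2\sqrt3$ and off-diagonal entries $2$, so its eigenvalues are $6$ and $-2$. Choose $e_0\ne0$ with $\Pi e_0=\Pi Je_0=0$, and put $e_1=(J-6)e_0$, $e_2=(J+2)e_1$. Then $\Pi e_1=0$, and the Cayley--Hamilton theorem for the compression gives $\Pi e_2=e_2$. By \eqref{eq_charJ}, neither $6$ nor $-2$ is an eigenvalue of $J$, so $e_2\neq0$. Thus $e_2\notin\ker\Pi$, which also rules out $e_1\in\C e_0$. Hence $e_0,e_1,e_2$ is a basis, and \eqref{eq_charJ} yields $Je_2=Ye_0+8e_1-13e_2$.

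In the basis $8e_0+e_1$, $e_1$, $e_2$, the matrix $K(Y)$ becomes
$$
\begin{pmatrix}6&0&Y/8\\0&-2&8-Y/8\\1&1&-13\end{pmatrix}.
$$
For $0<Y<64$, a diagonal conjugation makes it symmetric.
\end{proof}

From now on $Y=(Y_1,Y_2,Y_3)$. We set $\rho=(Y_1+Y_2+Y_3)/3$, $\kappa=\rho-36$, $y=Y-\rho\one$, $Y^*=(36,36,36)$, and
$$
M(Y)=\sum_kK(Y_k)^{(k)}+27\sum_{k<l}\Pi_0^{(k)}\Pi_0^{(l)}.
$$
By Lemma \ref{lemma_model}, $2h(\theta)$ is similar to $M(Y)$ with $Y_k=32+16\cos6\pi\theta_k\in[16,48]$.

\begin{prop}\label{prop_factor}
There is a constant $c\ne0$ such that $\det M(Y)=c\,Q(Y)^2R(Y)$, where
$$
Q=Y_1Y_2Y_3-\rho^3+243\kappa^2,\qquad R=Y_1Y_2Y_3+(\rho+45)^2(90-\rho).
$$
If $Q(Y)=0$, then $\dim\ker M(Y)\ge2$. The group $S_3$ of permutations of the tensor factors acts on $\ker M(Y^*)$ as it does on $\C^3$ by permutations of coordinates.
\end{prop}
\begin{proof}
{\it The equations.} In this proof, $(i,j,k)$ runs over the permutations of $(1,2,3)$. We name the coordinates of a vector $\psi\in(\C^3)^{\otimes3}$ according to the indices standing in positions $i,j,k$:
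$$
\begin{array}{c|cccccccccc}
\text{indices}&222&122&022&211&201&111&200&011&100&000\\\hline
\text{coordinate}&t&a_i&b_i&g_i&f_{ij}&m&u_i&q_i&r_i&s
\end{array}
$$
With the same labels, the $27$ equations $M(Y)\psi=0$ read
\begin{align}
42t+a_1+a_2+a_3&=0,\tag{222}\\
-a_i+b_i+8t+g_j+g_k&=0,\tag{122}\\
7b_i+Y_it+f_{ji}+f_{ki}&=0,\tag{022}\\
-17g_i+m+f_{ij}+f_{ik}+8(a_j+a_k)&=0,\tag{211}\\
-9f_{ij}+q_j+u_i+8b_j+Y_ja_k&=0,\tag{201}\\
-6m+(q_1+q_2+q_3)+8(g_1+g_2+g_3)&=0,\tag{111}\\
-u_i+r_i+Y_jb_k+Y_kb_j&=0,\tag{200}\\
2q_i+Y_ig_i+r_j+r_k+8(f_{ji}+f_{ki})&=0,\tag{011}\\
10r_i+s+8u_i+Y_jf_{jk}+Y_kf_{kj}&=0,\tag{100}\\
18s+Y_1u_1+Y_2u_2+Y_3u_3&=0.\tag{000}
\end{align}
Let $X\subset\C^3$ be the subspace of vectors with zero sum; note that $y\in X$. On $X$, define the bilinear operations $(x,y)=\frac13\sum x_iy_i$ and $(x*y)_i=x_iy_i-(x,y)$. Then $x*y\in X$, and
\begin{equation}\label{eq_identities}
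\begin{gathered}
y_jx_j+y_kx_k=2(x,y)-(x*y)_i,\qquad y_jx_k+y_kx_j=2(x*y)_i-(x,y),\\
y_jx_k-y_kx_j=\sgn(i,j,k)\,(y_2x_3-y_3x_2),\\
(y_j-y_k)(y_jx_k-y_kx_j)=3(x,y)y_i-3(y,y)x_i.
\end{gathered}
\end{equation}
We make the invertible change of unknowns
$$
a_i=a+x_i,\qquad b_i=-2\gamma+\beta_i,\qquad f_{ij}=f+\xi_i+\eta_j+\nu\sgn(i,j,k),
$$
where $x,\beta,\xi,\eta\in X$ and $a,\gamma,f,\nu\in\C$.

{\it Elimination.} We express all unknowns through $t,x,\gamma,\beta$. Equations (222) and (122) give
$$
a=-14t,\qquad g_i=\gamma-11t+\beta_i-x_i.
$$
Since $f_{ji}+f_{ki}=2f-\xi_i+2\eta_i$ and $f_{ij}+f_{ik}=2f+2\xi_i-\eta_i$, equations (022) and (211) give
$$
f=7\gamma-\tfrac12\rho t,\quad \xi=9\beta-6x-\tfrac13ty,\quad\eta=\beta-3x-\tfrac23ty,\quad m=3\gamma+(\rho+37)t.
$$
By \eqref{eq_identities},
$$
Y_ja_k=-14t(\rho+y_j)-\rho(x_i+x_j)+(x*y)_i-\tfrac12(x,y)+\tfrac12(y_jx_k-y_kx_j).
$$
Thus (201) and (111) give $\nu=\frac1{18}(y_2x_3-y_3x_2)$ and
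\begin{align*}
q_i&=-2\gamma+(2\rho+162)t+\bigl[\beta+(\rho-27)x+8ty\bigr]_i,\\
u_i&=81\gamma+(\tfrac{15}2\rho-162)t+\tfrac12(x,y)+\bigl[81\beta+(\rho-54)x-3ty-x*y\bigr]_i.
\end{align*}
Equations (200) give
$$
r_i=u_i+4\rho\gamma+(\beta,y)+\bigl[\rho\beta-2\gamma y-2\beta*y\bigr]_i.
$$
Finally, the mean of the three equations (100) determines $s$. We have used $21$ equations to eliminate $21$ unknowns, and the matrix inverted at each step is independent of $Y$. Hence $\det M(Y)$ is a non-zero constant times the determinant of the remaining six equations for $t,x,\gamma,\beta$.

{\it The remaining equations.} After substitution in (011), all terms with $t$ and $x$ cancel. The $X$-component and the mean of (011), divided by $3$, become
\begin{equation}\label{eq_first}
\beta*y+\gamma y-45\beta=0,\qquad(\beta,y)+(3\rho+90)\gamma=0.
\end{equation}
So the remaining system is block triangular, and we may put $\beta=0$, $\gamma=0$ to find its second diagonal block. Then $r_i=u_i$, and \eqref{eq_identities} gives
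$$
Y_jf_{jk}+Y_kf_{kj}=-\rho^2t-9(x,y)+\bigl[9\rho x+\tfrac32\rho ty-t\,y*y+\tfrac16(x,y)y-\tfrac16(y,y)x\bigr]_i.
$$
The mean of (100) now gives $s=(\rho^2-135\rho+2916)t$. The $X$-component of (100), multiplied by $6$, and equation (000), multiplied by $2/3$, become
\begin{equation}\label{eq_second}
\begin{aligned}
162\kappa x-108\,x*y+(x,y)y-(y,y)x+3t\,(3\kappa y-2\,y*y)&=0,\\
(3\kappa y-2\,y*y,\,x)+3t\,\bigl(9\kappa^2-2(y,y)\bigr)&=0.
\end{aligned}
\end{equation}

{\it The determinants.} Let $\omega$ be a primitive cube root of unity. Introduce coordinates on $X$ by $x=x_+(1,\omega,\omega^2)+x_-(1,\omega^2,\omega)$. Then $(x,y)=x_+y_-+x_-y_+$, $(x*y)_\pm=x_\mp y_\mp$, and
\begin{equation}\label{eq_product}
Y_1Y_2Y_3=\rho^3-3\rho y_+y_-+y_+^3+y_-^3.
\end{equation}
The determinant of \eqref{eq_first} in the unknowns $(\beta_+,\beta_-,\gamma)$ is
$$
\det\begin{pmatrix}-45&y_-&y_+\\y_+&-45&y_-\\y_-&y_+&3\rho+90\end{pmatrix}=R.
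$$
The matrix of \eqref{eq_second} in the unknowns $(x_+,x_-,3t)$ is
$$
\begin{pmatrix}
162\kappa-y_+y_-&y_+^2-108y_-&3\kappa y_+-2y_-^2\\
y_-^2-108y_+&162\kappa-y_+y_-&3\kappa y_--2y_+^2\\
3\kappa y_--2y_+^2&3\kappa y_+-2y_-^2&9\kappa^2-4y_+y_-
\end{pmatrix}.
$$
This is the adjugate $\adj L$ of the matrix
$$
L=\begin{pmatrix}3\kappa&2y_-&-y_+\\2y_+&3\kappa&-y_-\\-y_-&-y_+&54\end{pmatrix},
$$
and $\det L=2Q$ by \eqref{eq_product}. Hence $\det\adj L=4Q^2$, which proves the factorization. If $Q=0$, then $\adj L$ has rank at most one, so there are two independent solutions with $\beta=0$, $\gamma=0$. At $Y^*$ we have $R\ne0$ and $\adj L=0$. Therefore $\psi\mapsto(a_1,a_2,a_3)$ is an isomorphism of $\ker M(Y^*)$ onto $\C^3$, and it commutes with permutations.
\end{proof}

Let $\mathcal C=(0,64)^3$. By Lemma \ref{lemma_model}, on $\mathcal C$ we may treat $M(Y)$ as an analytic family of real symmetric matrices. Denote by $\cN(Y)$ the number of its negative eigenvalues. Since $R>0$ on $\mathcal C$, the function $\cN$ is locally constant on $\mathcal C\setminus\{Q=0\}$. Its parity is the same throughout this set, because $\det M$ does not change sign.

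\begin{lemma}\label{lemma_count}
There are integers $\cN_+,\cN_-,\cN_0$ such that, for $Y\in[16,48]^3$,
$$
\cN(Y)=\cN_\pm\ \text{ if }Q>0,\ \pm\kappa>0;\qquad\cN(Y)=\cN_0\ \text{ if }Q<0.
$$
These cases cover all points with $Q\ne0$. Moreover, $|\cN_+-\cN_-|=2$ and $\cN_0\in\{\cN_+,\cN_-\}$.
\end{lemma}
\begin{proof}
Let $Y\in\mathcal C$ with $y\ne0$. The function $\tau\mapsto\sum_i\log(\rho+\tau y_i)$ is strictly concave and has zero derivative at $\tau=0$. Therefore
\begin{equation}\label{eq_radial}
\frac{d}{d\tau}Q(\rho\one+\tau y)<0,\qquad0<\tau\le1.
\end{equation}
On the diagonal, $Q(\rho\one)=243\kappa^2$. So every point with $Q>0$ is joined, within $\{Q>0\}$ and with fixed $\kappa\ne0$, to one of the two halves of the diagonal. This defines $\cN_\pm$.

The set $\{Y\in\mathcal C\colon\kappa=0\}\setminus\{Y^*\}$ is connected, and $Q<0$ on it by \eqref{eq_radial}. Let $\cN_0$ be the value of $\cN$ there. If $Y\in[16,48]^3$ and $Q(Y)<0$, then $y\ne0$ and $|y_i|\le64/3$, so $Y^*+y$ belongs to this set. By \eqref{eq_product}, $Q$ is convex in $\rho$ for fixed $y$. Hence $Q<0$ on the segment from $Y$ to $Y^*+y$, and $\cN(Y)=\cN_0$.

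Along the diagonal, the eigenvalues of $M$ can be chosen analytic in $\kappa$, by Rellich's theorem \cite[Chapter II]{Kato}. By Proposition \ref{prop_factor}, exactly three of them vanish at $\kappa=0$, and the determinant vanishes to order four. So their orders of vanishing are $1,1,2$. On the diagonal, $M$ commutes with $S_3$. For small $\kappa$, the spectral subspace of these three eigenvalues carries the same representation as $\ker M(Y^*)$, which has a two-dimensional irreducible component. Thus two of the three eigenvalues coincide identically, and they must be the two of order one. They change sign together, while the third keeps its sign. Hence $|\cN_+-\cN_-|=2$.

Each of the values $\cN_+,\cN_-,\cN_0$ is taken arbitrarily close to $Y^*$, so all three lie between $\cN(Y^*)$ and $\cN(Y^*)+3$. This range contains only two integers of each parity, which proves the last claim.
\end{proof}

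\subsection{Proof of Theorem \ref{th_cube}} Put $j=\cN_0$, and fix the sign for which $\cN_\pm=j$. By \eqref{eq_product},
$$
Q=243\kappa^2-18(y_1^2+y_2^2+y_3^2)+O(|Y-Y^*|^3).
$$
By the Morse lemma, the part $\Sigma$ of $\{Q=0,\ \pm\kappa>0\}$ in a small neighborhood of $Y^*$ is a non-empty smooth surface in $(16,48)^3$.

Cross $\Sigma$ at any of its points along the line in the direction $y$. By \eqref{eq_radial}, $Q$ has a simple zero there, so $\det M$ has a double zero. Since $\dim\ker M\ge2$, exactly two analytic eigenvalues vanish, each to first order. We have $\cN=j$ on both sides of $\Sigma$, so these two eigenvalues cross zero in opposite directions. Thus, on $\Sigma$, the matrix $M$ has exactly $j-1$ negative eigenvalues and a double eigenvalue zero. It follows that
$$
E_j(\theta)=E_{j+1}(\theta)=0\quad\text{whenever }Y(\theta)\in\Sigma.
$$
The map $\theta\mapsto Y$ is a local diffeomorphism over $(16,48)^3$, so these $\theta$ form a surface.

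By Lemma \ref{lemma_count}, for a dense set of $\theta$ the operator $h(\theta)$ is invertible and has either $\cN_+$ or $\cN_-$ negative eigenvalues. If $j$ is the smaller of these numbers, then $E_j\le0$ everywhere, and $E_j^+=0$. If it is the larger one, then $E_{j+1}\ge0$ everywhere, and $E_{j+1}^-=0$.\qed

\section{Staggered potentials and the proof of Theorem \ref{th_alld}}

Consider the blocks $w^\pm=\pm(0,\sqrt3,-\sqrt3)$. Let $w_1$ be the $6$-periodic sequence on $\Z$ obtained by repeating $w^+w^-$. Let $w_2=\ldots=w_d$ be the $12$-periodic sequence obtained by repeating $w^+w^+w^-w^-$. With $r=(3,6,\ldots,6)$, we have $w_k(\cdot+r_k)=-w_k$. Define
$$
\sigma(n)=(-1)^{n_1+\ldots+n_d},\qquad W(n)=w_1(n_1)+\ldots+w_d(n_d),\qquad V=\sigma W.
$$
The lattice in Theorem \ref{th_alld} is $\Gamma=\Gamma_0+\Z r$, where $\Gamma_0=\bigoplus_k2r_k\Z$. Since $r_1+\ldots+r_d$ is odd, $\Gamma$ is not even and $V$ is $\Gamma$-periodic.

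The equation $H\psi=0$ is equivalent to one with a separable imaginary potential. Indeed, let $U$ be the multiplication by $1$ on the even sites and by $i$ on the odd sites. Then
\begin{equation}\label{eq_gauge}
U^{-1}(\sigma H)U=U^{-1}(\sigma\Delta+W)U=i\Delta+W.
\end{equation}

\begin{lemma}\label{lemma_1d}
The one-dimensional operator $i\Delta+w_k$ on $\ell^2_{\theta_k}(\Z/2r_k\Z)$ has as its eigenvalues the roots of $\chi_k$, where
$$
\chi_1(\lambda)=\lambda^6-10+2\cos12\pi\theta_1,\qquad \chi_k(\lambda)=\lambda^{12}-8\lambda^6+2-2\cos24\pi\theta_k\quad(k\ge2).
$$
\end{lemma}
\begin{proof}
The substitution $\psi(n)=i^{-n}\varphi(n)$ turns the eigenvalue equation into $\varphi(n+1)=(\lambda-w_k(n))\varphi(n)+\varphi(n-1)$, with Floquet multiplier $(-1)^{r_k}e^{4\pi ir_k\theta_k}$. The transfer matrices over the blocks $w^\pm$ are
$$
T_\pm=\begin{pmatrix}\lambda^3-\lambda\pm\sqrt3&\lambda^2-2\\ \lambda^2\mp\sqrt3\lambda+1&\lambda\mp\sqrt3\end{pmatrix}.
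$$
They satisfy $\det T_\pm=-1$, $\tr T_\pm=\lambda^3$ and $\tr T_-T_+=\lambda^6-10$. Hence $T_\pm^2=\lambda^3T_\pm+1$ and $\tr T_-^2T_+^2=\lambda^{12}-8\lambda^6+2$. The monodromy matrices $T_-T_+$ and $T_-^2T_+^2$ have determinant one, so it remains to equate their traces to $2(-1)^{r_k}\cos4\pi r_k\theta_k$.
\end{proof}

Call $\theta\in\R^d$ {\it regular} if $12\theta_k\notin\Z$ for $k=2,\ldots,d$. For such $\theta$, all $\chi_k$ have simple roots. On $\ell^2_\theta(\Z^d/\Gamma)$, consider the operators
$$
\tilde h(\theta)=-\Delta(\theta)+V,\qquad B(\theta)=\tilde h(\theta)h(\theta).
$$

\begin{lemma}\label{lemma_rotation}
The spectrum of $B(\theta)$ is invariant under multiplication by $e^{2\pi i/3}$. If $\theta$ is regular, then $B(\theta)$ is diagonalizable and $\ker B(\theta)=\ker h(\theta)$.
\end{lemma}
\begin{proof}
The operator $\sigma H$ acts on the space
\begin{equation}\label{eq_double}
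\ell^2_\theta(\Z^d/\Gamma_0)=\ell^2_\theta(\Z^d/\Gamma)\oplus\ell^2_{\theta+\one/2}(\Z^d/\Gamma),
\end{equation}
whose summands are exchanged by $\sigma$. By \eqref{eq_gauge} and Lemma \ref{lemma_1d}, its eigenvalues are the sums $\lambda_1+\ldots+\lambda_d$ with $\chi_k(\lambda_k)=0$. This set is invariant under multiplication by $e^{\pi i/3}$. Since $\sigma\Delta\sigma=-\Delta$, we have $(\sigma H)^2=B(\theta)\oplus B(\theta+\one/2)$. The second summand equals $\sigma h(\theta)\tilde h(\theta)\sigma$, so it has the same spectrum as the first. This proves the first claim. For regular $\theta$, the operator $\sigma H$ is diagonalizable. Then so is its square, and $\ker(\sigma H)^2=\ker H$ on \eqref{eq_double}.
\end{proof}

Let $Z=\{\theta\in\R^d\colon\det h(\theta)=0\}$, and let $\cN(\theta)$ be the number of negative eigenvalues of $h(\theta)$.

\begin{lemma}\label{lemma_Z}
The set $Z$ has dimension $d-1$. The set $Z'$ of its non-regular points has dimension at most $d-2$. The operator $B(\theta)$ is invertible for a dense set of $\theta$.
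\end{lemma}
\begin{proof}
By \eqref{eq_matrix}, $\det h$ and $\det\tilde h$ are Laurent polynomials in $z_1$ with constant non-zero leading coefficients. So their zeros on any line parallel to the first axis are discrete. This gives $\dim Z\le d-1$ and the last two claims.

Take $\lambda_1=-3/2$ and $\lambda_k=3/(2d-2)$ for $k\ge2$. Then $\sum\lambda_k=0$, $8<\lambda_1^6<12$, and $0<\lambda_k^6<1/2$ for $k\ge2$. Near this point of $\R^d$, each equation $\chi_k(\lambda_k)=0$ prescribes a value of the cosine in $(-1,1)$, with non-zero derivative in $\lambda_k$. These equations therefore define a local diffeomorphism $\lambda\mapsto\theta$. It maps the hyperplane $\sum\lambda_k=0$ to a hypersurface on which $H$ has a non-trivial kernel in \eqref{eq_double}. This hypersurface lies in $Z\cup(Z-\one/2)$, so $\dim Z=d-1$.
\end{proof}

The next lemma rests on a standard fact about indefinite inner products: an eigenvector of a self-adjoint operator with a non-real eigenvalue is isotropic.

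\begin{lemma}\label{lemma_jump}
Let $\theta_0\in Z$ be regular. Then $\cN(\theta)>\cN(\theta_0)$ for all $\theta$ close to $\theta_0$ for which $B(\theta)$ is invertible.
\end{lemma}
\begin{proof}
Take a closed disc centered at $0$ which contains no other eigenvalue of $B(\theta_0)$, and let $\mathcal P(\theta)$ be the Riesz projection of $B(\theta)$ for this disc. We have $hB=h\tilde hh=B^*h$, and hence $h\mathcal P=\mathcal P^*h$. So $\ran\mathcal P(\theta)$ and $\ker\mathcal P(\theta)$ are orthogonal for the Hermitian form $\langle h(\theta)\cdot,\cdot\rangle$.

By Lemma \ref{lemma_rotation}, $\ran\mathcal P(\theta_0)=\ker h(\theta_0)\ne\{0\}$. Thus, at $\theta=\theta_0$, the form is non-degenerate on $\ker\mathcal P(\theta)$ and has $\cN(\theta_0)$ negative squares there. The same holds for nearby $\theta$.

If $B(\theta)$ is invertible, then the form is also non-degenerate on $\ran\mathcal P(\theta)$, and the disc contains a non-zero eigenvalue of $B(\theta)$. By Lemma \ref{lemma_rotation}, it contains a non-real eigenvalue $\mu$. For a corresponding eigenvector $\psi\in\ran\mathcal P(\theta)$, the number $\mu\langle h\psi,\psi\rangle=\langle h\tilde hh\psi,\psi\rangle$ is real, so $\langle h\psi,\psi\rangle=0$. A non-degenerate form with a non-zero isotropic vector has a negative square. This gives one more negative square than $\cN(\theta_0)$.
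\end{proof}

\subsection{Proof of Theorem \ref{th_alld}} Let $j$ be the minimum of $\cN$ on $\R^d\setminus Z$, and let $\Omega=\{\theta\notin Z\colon\cN(\theta)=j\}$. This is a non-empty open set with $\partial\Omega\subset Z$. Put $X=\{\theta\colon E_j(\theta)=0\}$ if $j\ge1$, and $X=\varnothing$ if $j=0$. In the former case $E_j<0$ outside $Z$, so $E_j\le0$ everywhere.

Let $\theta_0\in\partial\Omega$ be regular. By Lemmas \ref{lemma_Z} and \ref{lemma_jump}, $\cN(\theta_0)<j$. Hence $j\ge1$ and $E_j(\theta_0)\ge0$, so $\theta_0\in X$. We have shown that $\partial\Omega\subset X\cup Z'$.

Suppose that $\dim X\le d-2$. Then the closed set $X\cup Z'\subset Z$ has dimension at most $d-2$, so its complement is connected. The set $\Omega$ is open and closed in this complement, and so coincides with it. This forces $Z=X\cup Z'$, which contradicts $\dim Z=d-1$. Therefore $\dim X=d-1$, and $E_j^+=0$ is the required band edge.\qed

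\subsection{On the remaining lattices} The results above do not give a complete list of the lattices for which all potentials have thin edges. This property holds if $p(\Gamma)=1$. It fails if $p(\Gamma)$ is even, and for the lattices of Theorems \ref{th_cube} and \ref{th_alld}, which have $p(\Gamma)=3$. We do not decide it for lattices such as $(5\Z)^3$, although Theorems \ref{th_main} and \ref{th_generic} restrict both the potential and the energy of a possible counterexample. Also, the edge in Theorem \ref{th_cube} comes from two bands touching along a surface. We do not know whether, for $d\ge3$ and a non-even lattice, an endpoint of an open spectral gap can fail to be thin.

\end{document}
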